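\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\ri}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Landau levels and potentials of variable sign]{Splitting of Landau levels under compactly supported potentials of variable sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification:} Primary 35P20, 47B35. Secondary 31A15, 32U35, 81Q10.}
\thanks{{\em Key words:} Landau Hamiltonian, Toeplitz operators, spectral asymptotics, equilibrium measure, Fekete points}

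\begin{abstract}
We study the eigenvalues which split off a Landau level in $\mathbb R^{2d}$ under a bounded, compactly supported potential $V$ of variable sign. For every such $V$ and every level, we give upper and lower asymptotic bounds for the numbers of eigenvalues on each side of the level, in terms of the equilibrium measure $\omega$ of $\{V\neq0\}$. If the supports $K_\pm$ of the positive and negative parts of $V$ meet in an $\omega$-null set, the bounds coincide and the cluster divides in the ratio $\omega(K_+):\omega(K_-)$. This determines the asymptotics which Pushnitski and Rozenblum (\emph{J. Anal. Math.} 114 (2011)) had computed for a class of planar examples.

The bounds are attained for every pair of open sign sets, which gives a necessary and sufficient geometric condition for the asymptotic law. For disjoint Lipschitz supports in the plane we also find the lower-order terms, with remainder $O(|\log\lambda|^{1/2})$.
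\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq1$ and $b_1,\dots,b_d>0$. We identify $\mathbb R^{2d}$ with $\C^d$ by $z_j=x_j+\ri y_j$ and consider the Landau Hamiltonian
\[
H_0=\sum_{j=1}^d\Big[\big(-\ri\partial_{x_j}+\tfrac{b_j}2y_j\big)^2+\big(-\ri\partial_{y_j}-\tfrac{b_j}2x_j\big)^2\Big]
\quad\text{on }L_2(\C^d).
\]
Its spectrum consists of the Landau levels $\sum_jb_j(2q_j+1)$, $q\in\mathbb N_0^d$, which are eigenvalues of infinite multiplicity. Throughout, $\Lambda$ is one of these levels, $\Qc$ is the set of the corresponding $q$, and $\kappa=\#\Qc$. The potential $V\in L_\infty(\C^d)$ is real, compactly supported and not almost everywhere zero.

The discrete eigenvalues of $H_0+V$ may accumulate at $\Lambda$ from either side. Fix $a>0$ such that $[\Lambda-2a,\Lambda+2a]$ contains no other level. For $0<\lambda<a$, let $N_+(\lambda)$ and $N_-(\lambda)$ be the numbers of eigenvalues of $H_0+V$, with multiplicity, in
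\[
(\Lambda+\lambda,\Lambda+a)\qquad\text{and}\qquad(\Lambda-a,\Lambda-\lambda),
\]
respectively. The problem is to find their behaviour as $\lambda\downarrow0$.

For regular potentials with power-like decay the answer is semiclassical; see Raikov \cite{R1990}. For compactly supported potentials it is not. Raikov and Warzel \cite{RW2002} in the plane, and Melgaard and Rozenblum \cite{MR2003} in even dimensions, treated potentials $V\geq0$ which are bounded away from zero on some ball. In that case
\[
N_+(\lambda)\sim\Phi(\lambda):=\frac{\kappa}{d!}\Big(\frac{|\log\lambda|}{\log|\log\lambda|}\Big)^d,
\]
so the leading term does not depend on $V$. Filonov and Pushnitski \cite{FP2006} showed that, in the plane, the logarithmic capacity of the support appears in a lower-order term.

Much less is known when $V=V_+-V_-$ changes sign. Each of $V_+$ and $-V_-$ alone would produce a full cluster, so neither is a small perturbation of the other. Even the fact that the compression of $V$ to the lowest planar level has infinite rank rests on Luecking's theorem \cite{L2008}. The closest earlier work is that of Pushnitski and Rozenblum \cite{PR2011}. They found that the answer depends on the relative position of the supports of $V_+$ and $V_-$, proved estimates under geometric assumptions on these sets, and computed the asymptotics for a class of examples. We know of no formula for the leading coefficients beyond such examples.

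In this paper we give the formula, and we determine for which open sign sets it holds.

\subsection*{Main results}
Let $\Lc$ be the class of plurisubharmonic functions on $\C^d$ with $u(z)\leq\log(1+|z|)+O(1)$. For a bounded Borel set $E$ of Lebesgue measure $|E|>0$, put
\begin{equation}\label{eq:g}
g_E=\sup\{u\in\Lc:\ u\leq0\text{ a.e. on }E\},\qquad\omega_E=(dd^cg_E)^d.
\end{equation}
With the usual normalisation of $dd^c$, $\omega_E$ is a probability measure; see Lemma~\ref{lem:g}. For $d=1$ it is $\frac1{2\pi}\Delta g_E$. Let
\[
E_\pm=\{\pm V>0\},\qquad E=E_+\cup E_-,\qquad\omega=\omega_E,\qquad
\alpha_\pm=\omega\big(\{g_{E_\pm}=0\}\big),
\]
with $\alpha_\pm=0$ if $|E_\pm|=0$. We write $K_\pm$ for the essential support of $V_\pm$, and $K=K_+\cup K_-$.

Our first theorem requires no further assumption on $V$.

\begin{thm}\label{mta}
We have
\[
1-\alpha_\mp\leq\liminf_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\Phi(\lambda)}
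\leq\limsup_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\Phi(\lambda)}\leq\alpha_\pm .
\]
\end{thm}

In particular $\alpha_++\alpha_-\geq1$. The case of equality gives the asymptotic law.

\begin{thm}\label{mtb}
If $\alpha_++\alpha_-=1$, then
\[
\lim_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\Phi(\lambda)}=\alpha_\pm .
\]
This holds, with $\alpha_\pm=\omega(K_\pm)$, whenever $\omega(K_+\cap K_-)=0$.
\end{thm}

The third theorem is a converse.

\begin{thm}\label{mtc}
Let $U_+$ and $U_-$ be disjoint nonempty bounded open sets. There is a continuous $V$ with $E_\pm=U_\pm$ such that, for both signs,
\[
\liminf_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\Phi(\lambda)}=1-\alpha_\mp,\qquad
\limsup_{\lambda\downarrow0}\frac{N_\pm(\lambda)}{\Phi(\lambda)}=\alpha_\pm .
\]
Hence $N_\pm/\Phi$ converge for every $V$ with these sign sets if and only if $\alpha_++\alpha_-=1$.
\end{thm}

In the plane, regular supports allow a much smaller remainder.

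\begin{thm}\label{mtd}
Let $d=1$. Suppose that $E_\pm$ agree, up to null sets, with nonempty open sets with Lipschitz boundary, that $K_+\cap K_-=\emptyset$, and that $|V|\geq c_0\dist(\cdot,\partial K)^{\beta}$ a.e. on $K$ for some $c_0,\beta>0$. Put
\[
\rho=\tfrac{b_1}2\capa(K)^2,\qquad\nu(\lambda)=\max\{n\in\mathbb N_0:\ \rho^n/n!\geq\lambda\},
\]
where $\capa$ is the logarithmic capacity. Then
\[
N_\pm(\lambda)=\omega(K_\pm)\,\nu(\lambda)+O\big(|\log\lambda|^{1/2}\big),\qquad\lambda\downarrow0.
\]
\end{thm}

\subsection*{Discussion on the hypotheses}
\begin{enumerate}[(i)]
\item Suppose that $E$ has positive upper density at every point of $K$, as happens for a finite union of Lipschitz domains. By Lemma~\ref{lem:g}, $\omega$ is then the classical equilibrium measure of $K$. For $d=1$ this is the harmonic measure of $\C\setminus K$ at infinity. Thus Theorem~\ref{mtb} applies if $K_+\cap K_-$ meets the outer boundary of $K$ in finitely many points.

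\item Let $V$ be continuous on the closed unit ball and zero outside, and let $V\neq0$ almost everywhere on the unit sphere. Then $g_E=\log^+|z|$, and $N_\pm/\Phi$ tends to the proportion of the sphere on which $\pm V>0$. The values of $V$ inside the ball play no role.

\item Let $U_+$ and $U_-$ be the unions of the shells $1-2^{-k}<|z|<1-2^{-k-1}$ over even and odd $k$. Then $\alpha_+=\alpha_-=1$, and Theorem~\ref{mtc} gives a continuous potential for which $N_\pm/\Phi$ oscillate between $0$ and $1$. When $\alpha_++\alpha_->1$, we do not decide whether the sum $N_++N_-$ is always asymptotic to $\Phi$.

\item With $L=|\log\lambda|$, Stirling's formula gives
\[
\nu(\lambda)=\frac L{\log L}+\frac{L\log\log L}{(\log L)^2}+\frac{(1+\log\rho+o(1))L}{(\log L)^2}.
\]
So Theorem~\ref{mtd} extends the formula of \cite{FP2006} to potentials of variable sign. Both halves of the cluster see the capacity of the whole support.
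\end{enumerate}

\subsection*{Sandwiched operators and signed asymptotics}
We follow the scheme by which Zhang \cite[Theorem~5.8]{Z2026} obtained the asymptotics of positive and negative eigenvalues of pseudodifferential operators on quantum tori. There the operator is a sandwich $BAB$, in which $B$ carries the decay and $A$ the sign. Terms invisible at the scale of the Weyl law are discarded, and each sign is bounded from above by the min--max principle. The two bounds add up to the total count, so both are sharp.

Here the sandwich is $PVP=(|V|^{1/2}P)^*\operatorname{sgn}(V)(|V|^{1/2}P)$, where $P$ projects onto the Landau level. There is no symbol calculus at this scale, and the obvious bounds by $PV_\pm P$ give nothing. We split the signs after compressing $\operatorname{sgn}V$ to polynomials of degree at most $n$. Proposition~\ref{prop:main} bounds the share of each sign by $\alpha_\pm$, and the total count is the dimension of the space. The discarded terms, which in \cite{Z2026} form the separable part of a weak Schatten class, now come from sets of small capacity.

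Several other ideas are borrowed. Envelopes such as \eqref{eq:g} were studied by Guedj, Lu and Zeriahi \cite{GLZ2019}. Finski \cite{F2025} used them for the small eigenvalues of Toeplitz operators with nonnegative symbols on projective manifolds. In the plane they are the minimal-carrier Green functions of Stahl and Totik \cite{ST1992}. The localisation of Lagrange polynomials at Fekete points by peak functions appears in Lev and Ortega-Cerd\`a \cite{LO2016}. For $d>1$ we rely on the equidistribution theorem of Berman, Boucksom and Witt Nystr\"om \cite{BBW2011}.

\subsection*{Organisation}
Section~\ref{sec:pre} reduces the problem to Toeplitz operators and lists the tools from pluripotential theory. Section~\ref{sec:forms} studies the Toeplitz forms on polynomials. The one-sided estimate is proved in Section~\ref{sec:one}, and the four theorems in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

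\subsection{Landau levels and Toeplitz operators}
We rescale $z_j$ by the factor $\sqrt{b_j/2}$. This change of variables is complex linear, so it preserves $\alpha_\pm$ and $\omega(K_\pm)$. For $d=1$ it turns $\rho$ into $\capa(K)^2$.

Let $\Fc$ be the Fock space of entire functions with $\|f\|^2=\int|f|^2e^{-|z|^2}<\infty$. For $f=(f_q)_{q\in\Qc}\in\Fc^\kappa$ put
\[
Df=\sum_{q\in\Qc}(q!)^{-1/2}(\bar z-\partial)^qf_q .
\]
By the standard description through creation operators, $f\mapsto e^{-|z|^2/2}Df$ is a unitary map from $\Fc^\kappa$ onto $\ker(H_0-\Lambda)$. If $q,q'\in\Qc$ are distinct, then $q_j>q_j'$ for some $j$. Hence
\begin{equation}\label{eq:recover}
\bar\partial^{\,q}Df=(q!)^{1/2}f_q,\qquad q\in\Qc .
\end{equation}
We write $r=\max_{q\in\Qc}|q|$ for the order of $D$.

Let $P$ be the projection onto $\ker(H_0-\Lambda)$. For a real, bounded, compactly supported $W$, the compact operator $T_W=PWP$ corresponds to the form
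\[
t_W[f]=\int_{\C^d}W\,|Df|^2e^{-|z|^2},\qquad f\in\Fc^\kappa .
\]
For a compact selfadjoint $T$, let $\lambda_j^\pm(T)$ be the positive eigenvalues of $\pm T$ in nonincreasing order, padded with zeros. Put $n_\pm(\lambda;T)=\#\{j:\lambda_j^\pm(T)>\lambda\}$.

Reductions of the following type go back to \cite{R1990}. We include a proof.

\begin{lem}\label{lem:red}
There is $C_0$ such that, for $0<\lambda<a$,
\[
n_\pm\big(\lambda;T_{V\mp|V|/2}\big)-C_0\leq N_\pm(\lambda)\leq n_\pm\big(\lambda;T_{V\pm|V|/2}\big)+C_0 .
\]
\end{lem}

\begin{proof}
Put $Q=1-P$ and $A=Q(H_0+V-\Lambda)Q$, acting in the range of $Q$. Since $V$ is $H_0$-compact, the spectrum of $A$ in $[-2a,2a]$ consists of finitely many eigenvalues of finite multiplicity. We add to $H_0+V$ a finite-rank operator acting in the range of $Q$, so that $|A|\geq2a$. This changes $N_\pm$ by a bounded amount.

For $|s|\leq a$ consider the compact operator
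\[
F(s)=PVP-PVQ(A-s)^{-1}QVP .
\]
By taking the Schur complement, the multiplicity of $\Lambda+s$ as an eigenvalue equals $\dim\ker(F(s)-s)$. The family $F$ is norm continuous and nonincreasing. So $s\mapsto\lambda_j^\pm(F(\pm s))$ is continuous and nonincreasing on $[0,a]$, and it has at most one fixed point. Therefore
\[
N_\pm(\lambda)=n_\pm\big(\lambda;F(\pm\lambda)\big)-\#\{j:\lambda_j^\pm(F(\pm a))\geq a\}.
\]

Next, $\pm(A-s)^{-1}\leq2|A|^{-1}$. With $S=\operatorname{sgn}V$, the operator
\[
2S|V|^{1/2}Q|A|^{-1}Q|V|^{1/2}S
\]
is compact. It is therefore bounded above by $\frac12$ plus a positive operator of finite rank. Hence there is a finite-rank $R$, independent of $s$, with
\[
T_{V-|V|/2}-R\leq F(s)\leq T_{V+|V|/2}+R .
\]
The min--max principle completes the proof.
\end{proof}

\subsection{Extremal functions}
Let $\Pc_n$ be the space of holomorphic polynomials of degree at most $n$, and let $\Pb_n=\Pc_n^\kappa\subset\Fc^\kappa$. Thus $\dim\Pb_n\sim\kappa n^d/d!$. We write $\|p\|_X=\sup_X|p|$. We fix a closed ball $B$, centred at $0$, whose interior contains $K$ and the closed unit polydisc.

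For a compact set $Y$ with $|Y|>0$, let $\psi_Y$ be the upper semicontinuous regularisation of $\sup\{u\in\Lc:u\leq0\text{ on }Y\}$. We use the following facts.

\begin{enumerate}[(P1)]
\item The function $\psi_Y$ belongs to $\Lc$, is nonnegative and vanishes a.e. on $Y$. The equilibrium measure $\mu_Y=(dd^c\psi_Y)^d$ is a probability measure on $Y$. We have $|p|\leq\|p\|_Ye^{n\psi_Y}$ for $p\in\Pc_n$. If $X$ is compact and $u$ is plurisubharmonic on $\C^d$, then $u\leq\sup_Xu$ on the polynomial hull $\widehat X$. See \cite{K1991}.

\item On locally bounded plurisubharmonic functions, $(dd^c\,\cdot\,)^d$ is weakly continuous along decreasing sequences \cite{BT1982}. If $u\leq v$ are two such functions, then $(dd^cu)^d\leq(dd^cv)^d$ on the set $\{u=v\}$; see \cite[Chapter~3]{GZ2017}.

\item Let $u$ be plurisubharmonic and $M>0$. There is a nonempty open $G\subset\operatorname{int}B$ such that the restriction of $u$ to $\operatorname{int}B\setminus G$ is continuous, and $\max_B\psi_Y\geq M$ for every compact $Y\subset G$ with $|Y|>0$. This is the quasicontinuity theorem \cite{BT1982} combined with the comparison of capacities in \cite{AT1984}.

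\item If $\varphi$ is plurisubharmonic on $\C^d$ and $\varphi(z_0)>-\infty$, there is an entire function $s$ with $s(z_0)=1$ and
\[
\int_{\C^d}|s|^2e^{-\varphi}(1+|z-z_0|^2)^{-2d}\leq C_d\,e^{-\varphi(z_0)} .
\]
This is the Ohsawa--Takegoshi theorem \cite{OT1987}, applied in one variable at a time.

\item Fekete points of degree $m$ for $Y$ are $\dim\Pc_m$ points $z_i\in Y$ which maximise the modulus of the Vandermonde determinant. Their Lagrange polynomials $\ell_i\in\Pc_m$ satisfy $\ell_i(z_j)=\delta_{ij}$ and $\|\ell_i\|_Y=1$. As $m\to\infty$, their normalised counting measures converge weakly to $\mu_Y$ \cite{BBW2011}.
\end{enumerate}

\begin{lem}\label{lem:g}
Let $E$ be a bounded Borel set with $|E|>0$.
\begin{enumerate}[\rm(i)]
\item Let $Y_k$ be increasing compact sets of positive measure with $|E\setminus\bigcup_kY_k|=0$, and suppose that $E$ has positive upper density at every point of every $Y_k$. Then $\psi_{Y_k}\downarrow g_E$ and $\mu_{Y_k}\to\omega_E$ weakly. In particular, $g_E\in\Lc$ is nonnegative and vanishes a.e. on $E$, and $\omega_E$ is a probability measure on the essential support of $\mathbf 1_E$.
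\item If $E'\subset E$ and $|E'|>0$, then $\omega_E\leq\omega_{E'}$ on the set $\{g_{E'}=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Sets $Y_k$ as in (i) exist, by the density theorem and inner regularity. Let $u\in\Lc$ satisfy $u\leq0$ a.e. on $E$, and let $z_0\in Y_k$. Suppose that $u(z_0)>0$. The mean value inequality gives $u(z_0)\leq(1-\theta)\sup_{B'}u$ for a fixed $\theta>0$ and arbitrarily small balls $B'$ centred at $z_0$. This contradicts upper semicontinuity. Thus $u\leq0$ on $Y_k$, and $u\leq\psi_{Y_k}$.

The decreasing limit of the $\psi_{Y_k}$ lies in $\Lc$, is nonnegative and vanishes a.e. on $E$. So it equals $g_E$, and (i) follows from (P1) and (P2). Since $0\leq g_E\leq g_{E'}$, part (ii) follows from (P2).
\end{proof}

\subsection{Polynomial inequalities}
Let $\Omega\subset\mathbb R^{2d}$ be a convex body, and let $F$ be a complex polynomial of degree at most $n$ in the $2d$ real variables. Markov's inequality \cite{W1974} states that
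\begin{equation}\label{eq:markov}
\|\nabla F\|_\Omega\leq C_\Omega n^2\|F\|_\Omega .
\end{equation}
If $S\subset\Omega$ and $|\Omega\setminus S|\leq\eta|\Omega|$ with $\eta<1$, the Remez inequality of Brudnyi and Ganzburg \cite{BG1973} gives
\begin{equation}\label{eq:remez}
\|F\|_\Omega\leq e^{n\phi(\eta)}\|F\|_S,\qquad
\phi(\eta)=\operatorname{arcosh}\frac{1+\eta^{1/(2d)}}{1-\eta^{1/(2d)}} .
\end{equation}
Note that $\phi(\eta)\to0$ as $\eta\to0$. Finally, by Mahler's inequality \cite{M1962}, holomorphic polynomials satisfy
\begin{equation}\label{eq:mahler}
\|p_1\|_B\|p_2\|_B\leq C_d^{\,\deg(p_1p_2)}\|p_1p_2\|_B .
\end{equation}

\section{Toeplitz forms on polynomials}\label{sec:forms}

Let $E^\circ$ be the set of points which are density points of $\{|V|>1/k\}$ for some $k\in\mathbb N$. It differs from $E$ by a null set. Below, $C$ denotes constants which do not depend on $n$ or on $p\in\Pb_n$, and $n\geq1$.

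\begin{lem}\label{lem:lower}
For every compact $Y\subset E^\circ$ and every $\delta>0$,
\begin{equation}\label{eq:BM}
\|p\|_Y^2\leq Ce^{\delta n}\,t_{|V|}[p],\qquad p\in\Pb_n .
\end{equation}
Moreover,
\begin{equation}\label{eq:crude}
\|p\|_B^2\leq C^n\,t_{|V|}[p],\qquad p\in\Pb_n .
\end{equation}
\end{lem}

\begin{proof}
Choose $\eta$ with $\phi(2\eta)<\delta/4$. Every $z_0\in E^\circ$ is the centre of a closed ball $\Omega$ in which $|V|$ is bounded away from zero outside a set of measure $\eta|\Omega|$. By Chebyshev's inequality, $|Dp|^2\leq Ct_{|V|}[p]$ on $\Omega$ outside a set of measure $2\eta|\Omega|$.

The function $Dp$ is a polynomial of degree at most $n+r$ in the real variables. Hence \eqref{eq:recover}, \eqref{eq:markov} and \eqref{eq:remez} give
\[
\|p\|_\Omega^2\leq Cn^{4r}\|Dp\|_\Omega^2\leq Cn^{4r}e^{\delta n/2}\,t_{|V|}[p].
\]
The interiors of finitely many such balls cover $Y$, which proves \eqref{eq:BM}. For one fixed ball $\Omega$, (P1) gives $\|p\|_B\leq C^n\|p\|_\Omega$. This proves \eqref{eq:crude}.
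\end{proof}

The next lemma allows us to discard the set where a plurisubharmonic function fails to be continuous.

\begin{lem}\label{lem:small}
Let $u$ be plurisubharmonic and $0<\epsilon<1$. There is an open set $G\subset B$ with the following properties. The restriction of $u$ to $K\setminus G$ is continuous. For all large $n$ there is a subspace $\mathcal I_n\subset\Pb_n$, of codimension at most $\epsilon\dim\Pb_n$, such that
\[
t_{\mathbf 1_G}[p]\leq e^{-n}\,t_{|V|}[p],\qquad p\in\mathcal I_n .
\]
\end{lem}

\begin{proof}
Put $\theta=\epsilon/(2d(r+1))$ and $m=\lfloor\theta n\rfloor$. Let $G$ be given by (P3), with $M$ to be chosen below. The constants in this proof do not depend on $M$ or $G$.

Write $g_G$ as the decreasing limit of $\psi_{Y_k}$, with $Y_k\subset G$. The compact sets $B\cap\{\psi_{Y_k}\geq M\}$ are nested and nonempty, so $g_G(z_0)\geq M$ for some $z_0\in B$. Apply (P4) with $\varphi=2mg_G$. Since $g_G\in\Lc$, the resulting function $s$ is a polynomial of degree less than $m+d$. Since $g_G=0$ a.e. on $G$,
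\[
\|s\|_B\geq1,\qquad\int_G|s|^2\leq Ce^{-2mM}.
\]

Let $\mathcal I_n$ consist of those $p\in\Pb_n$ whose components are divisible by $s^{r+1}$. It contains $s^{r+1}\Pb_{n-(r+1)(m+d)}$. So its codimension is at most $(\epsilon/2+o(1))\dim\Pb_n$.

Let $p\in\mathcal I_n$ and $|\gamma|\leq r$. Then $\partial^\gamma p_q=s\tilde p$ for a polynomial $\tilde p$, and $\|\tilde p\|_B\leq C^n\|p\|_B$ by \eqref{eq:mahler} and \eqref{eq:markov}. Consequently $|Dp|\leq C^n\|p\|_B|s|$ on $B$. With \eqref{eq:crude}, we obtain
\[
t_{\mathbf 1_G}[p]\leq C_1^n\,e^{-2mM}\,t_{|V|}[p].
\]
It remains to choose $M$ with $2\theta M>1+\log C_1$.
\end{proof}

A subspace of polynomials on which $V_+$ is negligible bounds $N_+$ from above and $N_-$ from below.

\begin{lem}\label{lem:count}
Let $\Sc\subset\Pb_n$ be a subspace on which $t_{V_+}\leq\frac1{32}t_{|V|}$, and let $0<\lambda<a$.
\begin{enumerate}[\rm(i)]
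\item If $t_{|V|}[p]>8\lambda\|p\|^2$ for all nonzero $p\in\Pb_n$, then $N_-(\lambda)\geq\dim\Sc-C_0$.
\item If there is a linear map $\Pi:\Fc^\kappa\to\Pb_n$ with $5t_{|V|}[f-\Pi f]\leq\lambda\|f\|^2$ for all $f$, then $N_+(\lambda)\leq\dim\Pb_n-\dim\Sc+C_0$.
\end{enumerate}
The same statements hold with the signs interchanged.
\end{lem}

\begin{proof}
Put $W=V+\frac12|V|=2V_+-\frac12|V|$. We use $\frac12|x|^2-|y|^2\leq|x+y|^2\leq2|x|^2+2|y|^2$. For $p\in\Sc$ and $h\in\Fc^\kappa$, this gives
\[
t_W[p+h]\leq4t_{V_+}[p]-\tfrac14t_{|V|}[p]+5t_{|V|}[h]\leq-\tfrac18t_{|V|}[p]+5t_{|V|}[h].
\]
In case (i), take $h=0$ to get $n_-(\lambda;T_W)\geq\dim\Sc$. In case (ii), we have $t_W[f]\leq\lambda\|f\|^2$ on $\Pi^{-1}(\Sc)$, a subspace of codimension at most $\dim\Pb_n-\dim\Sc$. Both claims now follow from Lemma~\ref{lem:red}. For the other sign, use $V-\frac12|V|=\frac12|V|-2V_-$.
\end{proof}

\section{A one-sided estimate}\label{sec:one}

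Give $\Pb_n$ the inner product defined by $t_{|V|}$, and let $A_n$ be the operator representing $t_V$. This is the compression of $\operatorname{sgn}V$ mentioned in the introduction. The following proposition says that the proportion of eigenvalues of $A_n$ which stay away from $-1$ is asymptotically at most $\alpha_+$.

\begin{prop}\label{prop:main}
Let $\epsilon>0$. For all large $n$ there is a subspace $\Sc_n\subset\Pb_n$ such that
\[
\dim\Sc_n\geq(1-\alpha_+-\epsilon)\dim\Pb_n,\qquad t_{V_+}\leq\epsilon\,t_{|V|}\ \text{ on }\Sc_n .
\]
\end{prop}

\begin{proof}
We may assume that $|E_+|>0$ and $\epsilon<1-\alpha_+$. It suffices to prove the dimension bound with $(d+3)\epsilon$ in place of $\epsilon$.

\emph{Step 1: the exceptional set.}
Apply Lemma~\ref{lem:small} to $u=g_{E_+}$, obtaining $G$ and $\mathcal I_n$. The set
\[
X=\{z\in K\setminus G:\ g_{E_+}(z)=0\}
\]
is compact, and $E_+\subset X\cup G$ up to a null set. Hence
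\begin{equation}\label{eq:split}
t_{V_+}\leq\|V\|_\infty\big(t_{\mathbf 1_X}+t_{\mathbf 1_G}\big).
\end{equation}

\emph{Step 2: peak polynomials.}
By (P1), $\widehat X\subset\{g_{E_+}=0\}$. So $\omega(\C^d\setminus\widehat X)\geq1-\alpha_+$, and there is a bounded open set $O$ with
\[
\overline O\cap\widehat X=\emptyset,\qquad\omega(O)>1-\alpha_+-\epsilon .
\]
By the definition of $\widehat X$ and compactness, there is a finite family $\mathcal H$ of polynomials such that
\begin{equation}\label{eq:peak}
\max_{h\in\mathcal H}|h|<e^{-1}\ \text{ on }X,\qquad\max_{h\in\mathcal H}|h|\geq1\ \text{ on }\overline O .
\end{equation}
Let $m_0\geq1$ bound their degrees, and put $\delta=\epsilon/(3m_0)$.

\emph{Step 3: a compact part of $E$.}
Take increasing compact sets $Y_k\subset E^\circ$ as in Lemma~\ref{lem:g}. On $X$ we have $0\leq g_E\leq g_{E_+}=0$. Thus the increasing open sets $\{\psi_{Y_k}<\delta\}$ cover $X$. Also $\liminf_k\mu_{Y_k}(O)\geq\omega(O)$. We can therefore fix $Y=Y_k$ and an open neighbourhood $X'$ of $X$ with
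\[
\mu_Y(O)>1-\alpha_+-\epsilon,\qquad\psi_Y<\delta\ \text{ and }\ \max_{h\in\mathcal H}|h|<e^{-1}\ \text{ on }X'.
\]

\emph{Step 4: localised Lagrange polynomials.}
Put $m=\lfloor(1-\epsilon)n\rfloor$ and $k_n=\lfloor\epsilon n/m_0\rfloor$. Let $z_i$ be Fekete points of degree $m$ for $Y$, and let $I=\{i:z_i\in O\}$. By (P5), for large $n$,
\begin{equation}\label{eq:I}
\#I\geq(1-\alpha_+-\epsilon)\dim\Pc_m .
\end{equation}
For $i\in I$ choose $h_i\in\mathcal H$ with $|h_i(z_i)|\geq1$, and define
\begin{equation}\label{eq:e}
e_i=\ell_i\cdot\big(h_i/h_i(z_i)\big)^{k_n}\in\Pc_n .
\end{equation}
Then $e_i(z_j)=\delta_{ij}$, and $|e_i|\leq e^{\delta n-k_n}$ on $X'$ by (P1).

Let $\mathcal J_n\subset\Pb_n$ consist of the sums $p=\sum_{i\in I}c_ie_i$ with $c_i\in\C^\kappa$. It has dimension $\kappa\,\#I$. Since $c_i=p(z_i)$ and $z_i\in Y$, inequality \eqref{eq:BM} yields
\[
\|p\|_{X'}\leq\#I\cdot e^{\delta n-k_n}\|p\|_Y\leq Cn^de^{3\delta n/2-k_n}\,t_{|V|}[p]^{1/2}.
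\]
Here $k_n\geq3\delta n-1$. By Cauchy's estimates, $t_{\mathbf 1_X}[p]\leq C\|p\|_{X'}^2$. Therefore $t_{\mathbf 1_X}\leq Ce^{-\delta n}t_{|V|}$ on $\mathcal J_n$.

\emph{Step 5: conclusion.}
Put $\Sc_n=\mathcal J_n\cap\mathcal I_n$. By \eqref{eq:split}, we have $t_{V_+}\leq\epsilon\,t_{|V|}$ on $\Sc_n$ for large $n$. Moreover, $\dim\Pc_m/\dim\Pc_n\to(1-\epsilon)^d\geq1-d\epsilon$. So \eqref{eq:I} and the bound on the codimension of $\mathcal I_n$ give
\[
\dim\Sc_n\geq\big(1-\alpha_+-(d+3)\epsilon\big)\dim\Pb_n
\]
for large $n$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{mta}}
The monomials are orthogonal in $\Fc$, with $\|z^\gamma\|^2=\pi^d\gamma!$. As $B$ contains the unit polydisc, $\|p\|^2\leq\pi^dn!\,\|p\|_B^2$ for $p\in\Pb_n$. By \eqref{eq:crude},
\begin{equation}\label{eq:low}
t_{|V|}[p]\geq\frac{C^{-n}}{n!}\|p\|^2,\qquad p\in\Pb_n .
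\end{equation}
Let $\Pi_n$ be the orthogonal projection onto $\Pb_n$. The Cauchy--Schwarz inequality gives
\[
|(f-\Pi_nf)(z)|^2\leq\pi^{-d}\|f\|^2\sum_{k>n}\frac{|z|^{2k}}{k!}.
\]
Using this on $B$, together with Cauchy's estimates on $K$, we get
\begin{equation}\label{eq:up}
t_{|V|}[f-\Pi_nf]\leq\frac{C^n}{n!}\|f\|^2,\qquad f\in\Fc^\kappa .
\end{equation}

Let $0<\epsilon<\frac1{32}$, and put
\[
n_1=\Big\lfloor\frac{(1-\epsilon)|\log\lambda|}{\log|\log\lambda|}\Big\rfloor,\qquad
n_2=\Big\lfloor\frac{(1+\epsilon)|\log\lambda|}{\log|\log\lambda|}\Big\rfloor .
\]
By Stirling's formula, $C^{-n_1}/n_1!=\lambda^{1-\epsilon+o(1)}$ and $C^{n_2}/n_2!=\lambda^{1+\epsilon+o(1)}$. Hence, for small $\lambda$, Lemma~\ref{lem:count}(i) applies with $n=n_1$ by \eqref{eq:low}, and Lemma~\ref{lem:count}(ii) applies with $n=n_2$ by \eqref{eq:up}. With the subspaces of Proposition~\ref{prop:main}, we obtain
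\[
N_-(\lambda)\geq(1-\alpha_+-\epsilon)\dim\Pb_{n_1}-C_0,\qquad
N_+(\lambda)\leq(\alpha_++\epsilon)\dim\Pb_{n_2}+C_0 .
\]
Now $\dim\Pb_{n_1}\sim(1-\epsilon)^d\Phi(\lambda)$ and $\dim\Pb_{n_2}\sim(1+\epsilon)^d\Phi(\lambda)$. Letting $\lambda\downarrow0$ and then $\epsilon\downarrow0$ proves the two bounds involving $\alpha_+$. Those involving $\alpha_-$ follow in the same way from Proposition~\ref{prop:main} applied to $-V$. \qed

\subsection{Proof of Theorem \ref{mtb}}
The first assertion is immediate from Theorem~\ref{mta}.

By Lemma~\ref{lem:g}(ii), we have $\omega\leq\omega_{E_\pm}$ on $\{g_{E_\pm}=0\}$. Since $\omega_{E_\pm}$ is supported in $K_\pm$, it follows that $\alpha_\pm\leq\omega(K_\pm)$. If $\omega(K_+\cap K_-)=0$, then
\[
1\leq\alpha_++\alpha_-\leq\omega(K_+)+\omega(K_-)=1 .
\]
So equality holds throughout, and $\alpha_\pm=\omega(K_\pm)$. \qed

\subsection{Proof of Theorem \ref{mtc}}
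In this proof $\omega$ and $\alpha_\pm$ refer to the pair $U_\pm$. Let $\mathcal X$ be the set of continuous functions $V$ which satisfy $\pm V\geq0$ on $U_\pm$ and vanish elsewhere. It is complete in the uniform metric. Let $\mathcal X_+$ consist of those $V\in\mathcal X$ for which $V>0$ on $U_+$ and $V_-$ has compact support in $U_-$. This subset is dense, since it contains
\[
V_++\epsilon\dist(\cdot,\C^d\setminus U_+)-(V_--\epsilon)_+
\]
for every $V\in\mathcal X$ and $\epsilon>0$.

Let $V\in\mathcal X_+$, and mark the objects attached to $V$ by a prime. Thus $E'=U_+\cup E_-'$. We claim that
\begin{equation}\label{eq:claim}
\alpha_-'\leq1-\alpha_+ .
\end{equation}
We may assume that $E'_-\neq\emptyset$. Put $Z=\{g_{U_+}=0\}$ and $Z'=\{g_{E_-'}=0\}$. Apply Lemma~\ref{lem:g}(ii) to $U_+\subset E'$ and to $E'_-\subset E'$. This gives
\[
\omega'(Z\setminus\overline{U_+})=0,\qquad\omega'(Z'\setminus K_-')=0 .
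\]
The sets $\overline{U_+}$ and $K_-'\subset U_-$ are disjoint, so $\omega'(Z\cap Z')=0$. The same lemma, applied to $E'\subset U_+\cup U_-$, gives $\omega'\geq\omega$ on $\{g_{E'}=0\}\supset Z$. Hence $\omega'(Z')\leq1-\omega'(Z)\leq1-\omega(Z)$, which is \eqref{eq:claim}.

By Theorem~\ref{mta} and \eqref{eq:claim}, every $V\in\mathcal X_+$ satisfies
\begin{equation}\label{eq:dense}
\liminf_{\lambda\downarrow0}N_+/\Phi\geq\alpha_+,\qquad\limsup_{\lambda\downarrow0}N_-/\Phi\leq1-\alpha_+ .
\end{equation}
Let $\overline N_-(\lambda)$ count the eigenvalues in the closed interval $[\Lambda-a,\Lambda-\lambda]$. For fixed $\lambda$, the number $N_+(\lambda)$ is lower semicontinuous in $V\in\mathcal X$, and $\overline N_-(\lambda)$ is upper semicontinuous. Consider the set of $V\in\mathcal X$ for which some $\lambda<1/k$ satisfies
\[
N_+(\lambda)>(\alpha_+-\tfrac1k)\Phi(\lambda),\qquad\overline N_-(\lambda)<(1-\alpha_++\tfrac1k)\Phi(\lambda).
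\]
For each large $k$ this set is open. It contains $\mathcal X_+$ by \eqref{eq:dense}, because $\overline N_-(\lambda)\leq N_-(\lambda/2)+O(1)$ and $\Phi(\lambda/2)\sim\Phi(\lambda)$. So it is dense, and so is the analogous open set with the signs interchanged.

Finally, for each compact subset of $U_+\cup U_-$, the set of $V\in\mathcal X$ with no zero on it is open and dense. Exhaust $U_+\cup U_-$ by countably many compact sets. By Baire's theorem, some $V$ belongs to all the open sets above. For this $V$ we have $E_\pm=U_\pm$, and
\[
\limsup_{\lambda\downarrow0}N_\pm/\Phi\geq\alpha_\pm,\qquad\liminf_{\lambda\downarrow0}N_\mp/\Phi\leq1-\alpha_\pm .
\]
Theorem~\ref{mta} supplies the reverse inequalities. \qed

\subsection{Proof of Theorem \ref{mtd}}
Here $\kappa=1$ and $\Pb_n=\Pc_n$. We put $c=\capa(K)$, so that $\rho=c^2$ after the rescaling, and let $R$ be the radius of $B$. We take $n$ large, and we use the classical planar potential theory of \cite[Chapters~3--5]{Ra1995}.

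\emph{Step 1: consequences of the Lipschitz condition.}
Every point of $K_\pm$ lies in a closed triangle of fixed shape and size contained in $K_\pm$. Thus $\omega=\mu_K$ by Lemma~\ref{lem:g}, and \eqref{eq:markov} holds on $K_+$ and on $K_-$. Comparison with the Green function of a segment gives $\psi_K\leq C\dist(\cdot,K)^{1/2}$.

Let $p\in\Pc_n$. By Markov's inequality in a triangle containing a maximum point of $|Dp|$, we have $|Dp|\geq\frac12\|Dp\|_K$ on a disc in $K$ whose radius and distance from $\partial K$ are at least $n^{-2}/C$. The lower bound for $|V|$, together with \eqref{eq:recover} and \eqref{eq:markov}, now gives
\begin{equation}\label{eq:poly}
\|p\|_K^2\leq n^C\,t_{|V|}[p],\qquad t_{V_\pm}[p]\leq n^C\|p\|_{K_\pm}^2 .
\end{equation}

\emph{Step 2: Fekete points.}
We use the energy method, which goes back to Kleiner \cite{Kl1964}. Let $z_1,\dots,z_M$ be Fekete points of $K$, and let $\delta_M\geq c$ be the geometric mean of their mutual distances. Let $\mu$ be the average of the uniform probability measures on the circles $|z-z_i|=M^{-2}$. Write $\mathcal E$ for the logarithmic energy. Then $\mathcal E(\omega)=\log\frac1c$, and
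\[
\mathcal E(\mu)\leq\frac{M-1}M\log\frac1{\delta_M}+\frac{2\log M}M,\qquad
\mathcal E(\mu,\omega)=\log\frac1c-\int\psi_K\,d\mu\geq\log\frac1c-\frac CM .
\]
Therefore
\begin{equation}\label{eq:energy}
\mathcal E(\mu-\omega)+\frac{M-1}M\log\frac{\delta_M}c\leq C\,\frac{\log M}M,
\end{equation}
and both terms on the left are nonnegative.

For $\chi\in C_c^\infty(\C)$ we have $|\int\chi\,d(\mu-\omega)|\leq C\|\nabla\chi\|_2\,\mathcal E(\mu-\omega)^{1/2}$. Taking $\chi=1$ near $K_\pm$ and $\chi=0$ near $K_\mp$, we get
\begin{equation}\label{eq:disc}
\#\{i:z_i\in K_\pm\}=M\omega(K_\pm)+O\big(\sqrt{M\log M}\big).
\end{equation}
The Fekete polynomial $w_M=\prod_i(z-z_i)$ satisfies $\|w_M\|_K\leq\delta_M^M$. So \eqref{eq:energy} also gives
\begin{equation}\label{eq:fek}
\|w_M\|_K\leq M^Cc^M .
\end{equation}

\emph{Step 3: the subspace.}
By the maximum principle, Fekete points lie on $\partial\widehat K$. The compact set $K_-\cap\partial\widehat K$ does not meet $\widehat{K_+}$, because $\widehat{K_+}\setminus K_+$ is an open subset of $\widehat K$. Choose $\mathcal H$ and $m_0$ as in \eqref{eq:peak}, with $K_+$ in place of $X$ and $K_-\cap\partial\widehat K$ in place of $\overline O$.

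Put $k_n=\lceil C_2\log n\rceil$ and $m=n-m_0k_n$. Define $e_i$ by \eqref{eq:e}, for those Fekete points of degree $m$ for $K$ which lie in $K_-$. Let $\Sc_n$ be their span. For $p\in\Sc_n$ we have
\[
\|p\|_{K_+}\leq(n+1)e^{-k_n}\|p\|_K .
\]
If $C_2$ is large enough, \eqref{eq:poly} shows that $t_{V_+}\leq\frac1{32}t_{|V|}$ on $\Sc_n$. By \eqref{eq:disc},
\begin{equation}\label{eq:dimS}
\dim\Sc_n=n\,\omega(K_-)+O\big(\sqrt{n\log n}\big).
\end{equation}

\emph{Step 4: sharper forms of \eqref{eq:low} and \eqref{eq:up}.}
We have $\psi_K(z)\leq\log((|z|+R)/c)$ and $(|z|+R)^2\leq(1+n^{-1/2})(|z|^2+R^2\sqrt n)$. So (P1) gives, for $p\in\Pc_n$,
\[
\|p\|^2\leq\|p\|_K^2\,c^{-2n}\int_\C(|z|+R)^{2n}e^{-|z|^2}\leq e^{C\sqrt n}\,\frac{n!}{\rho^n}\,\|p\|_K^2 .
\]
By \eqref{eq:poly},
\begin{equation}\label{eq:low2}
t_{|V|}[p]\geq e^{-C\sqrt n}\,\frac{\rho^n}{n!}\,\|p\|^2 .
\end{equation}

For $f\in\Fc$, let $\Pi f\in\Pc_n$ interpolate $f$ at the zeros of $w_{n+1}$. Hermite's formula gives $f-\Pi f=w_{n+1}v$, where
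\[
v(z)=\frac1{2\pi\ri}\int_{|\zeta|=\sqrt n}\frac{f(\zeta)\,d\zeta}{w_{n+1}(\zeta)(\zeta-z)},\qquad z\in B .
\]
On the contour, $|f|\leq e^{n/2}\|f\|$ and $|w_{n+1}|\geq(\sqrt n-R)^{n+1}$. Hence $\|v\|_B^2\leq e^{C\sqrt n}\|f\|^2/n!$. On $K$ we bound the derivatives of $v$ by Cauchy's estimates, and those of $w_{n+1}$ by \eqref{eq:markov} and \eqref{eq:fek}. This yields
\begin{equation}\label{eq:up2}
t_{|V|}[f-\Pi f]\leq e^{C\sqrt n}\,\frac{\rho^n}{n!}\,\|f\|^2 .
\end{equation}

\emph{Step 5: conclusion.}
Let $\nu=\nu(\lambda)$, and put $n_1=\nu-\lceil\sqrt\nu\rceil$ and $n_2=\nu+\lceil\sqrt\nu\rceil$. For small $\lambda$,
\[
\frac{\rho^{n_1}}{n_1!}\geq\lambda e^{\frac12\sqrt\nu\log\nu},\qquad
\frac{\rho^{n_2}}{n_2!}\leq\lambda e^{-\frac12\sqrt\nu\log\nu}.
\]
By \eqref{eq:low2} and \eqref{eq:up2}, the two parts of Lemma~\ref{lem:count} apply with $n=n_1$ and $n=n_2$, respectively. Since $\omega(K_+)+\omega(K_-)=1$, formula \eqref{eq:dimS} gives
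\[
N_-(\lambda)\geq\omega(K_-)\nu-C\sqrt{\nu\log\nu},\qquad
N_+(\lambda)\leq\omega(K_+)\nu+C\sqrt{\nu\log\nu}.
\]
The same argument with the signs interchanged gives the other two inequalities. As $\nu\log\nu\sim|\log\lambda|$, the theorem follows. \qed

\end{document}
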